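\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SRASP}{\text{S-RASP}}
\newcommand{\vn}[1]{\mathtt{#1}}
\newcommand{\pad}{\text{\#}}
\newcommand{\sep}{\mathord{|}}
\newcommand{\lmost}{\mathord{\blacktriangleleft}}
\newcommand{\rmost}{\mathord{\blacktriangleright}}
\newcommand{\psum}{\mathbf{psum}}
\newcommand{\dflt}{\mathit{default}}
\newcommand{\rev}{\mathrm{R}}

\title{Transformers as Transducers: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strobl, Angluin, Chiang, Rawski and Sabharwal proved that the programming
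language $\SRASP$ expresses every aperiodic polyregular transduction, and that
masked average-hard attention transformers simulate $\SRASP$. We give short,
self-contained proofs of both inclusions. For the first, one five-line program
serves all four kinds of prime transduction, and a direct induction replaces the
Krohn--Rhodes theorem. For the second, one attention score serves lookup,
comparison, prefix sum and search. This score contains no squares, so the
simulation needs only the position encoding $i/n$, as those authors conjectured.
\end{abstract}

\section{Introduction}

A transformer \citep{vaswani} reads a string and writes a string, so one measure
of its power is the class of transductions it can express. \Citet{strobl} gave a
large lower bound on this class: with average-hard attention, it includes all
\emph{aperiodic polyregular} transductions, among them reversal, copying and
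squaring. Their argument passes through $\SRASP$, a variant of RASP
\citep{weiss} with prefix sums, and consists of two inclusions, their Theorems
5.6 and 5.11.

In this paper, we reprove both inclusions from the definitions
(Figure~\ref{fig:overview}). No outside theorem is used. Three observations
shorten the argument.

First, every prime transduction can be described by letting each input position
emit a string. A single program concatenates the emitted strings, so for each
prime we only have to give two formulas, for the length and for the $t$-th
symbol. The original proof instead treats the primes with separate programs,
first in a weaker language that packs several symbols into each position.

Second, a transformer need not know, while it searches, whether the search will
succeed. It can return some position and test it afterwards. This removes the
calibration of default scores, and lets Boolean and integer searches share one
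construction.

Third, the numbers $1/(j+1)$ and $1/(j+2)$, which masking provides for free, are
already enough to address position $j$. So we can drop two of the three position
encodings $i/n$, $(i/n)^2$ and $1/(i+2)$ of the original theorem. This proves the
conjecture in Appendix~C of \citet{strobl}.

\begin{figure}[t]
\centering
$\begin{array}{c}\text{aperiodic}\\ \text{polyregular}\end{array}
\xrightarrow{\ \text{Thm.~\ref{thm:poly}}\ }
\quad\SRASP\quad
\xrightarrow{\ \text{Thm.~\ref{thm:ahat}}\ }
\begin{array}{c}\text{average-hard attention transformers}\\
\text{with position encoding } i/n\end{array}$
\caption{The two inclusions proved here. The results of \citet{strobl} on weaker
variants of RASP, and their non-inclusions, are neither used nor reproved.}
\label{fig:overview}
\end{figure}

\section{Preliminaries}

Let $[n]=\{0,\dots,n-1\}$. Symbol $t$ of a string $u$, counting from $0$, is
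$u[t]$; the reverse of $u$ is $u^\rev$; the empty string is $\varepsilon$.
Alphabets are finite and do not contain the special symbols $\pad$ and $\dashv$.

\subsection{Transductions and transducers}

A \emph{transduction} is a function $\Sigma^*\to\Gamma^*$. A \emph{deterministic
finite transducer} (DFT) has a finite state set $Q$, a start state $q_0$, and
transitions $\delta\colon Q\times(\Sigma\cup\{\dashv\})\to\Gamma^*\times Q$. On
input $w$ it reads $w\mathord{\dashv}$ and concatenates the outputs of the
transitions it takes.

We write maps $Q\to Q$ on the right, so $qhh'$ means that $h$ and then $h'$ is
applied to $q$. A monoid of such maps is \emph{aperiodic} if there is an $N$ with
$h^N=h^{N+1}$ for all its members $h$. A DFT is aperiodic if the state maps
induced by the strings in $\Sigma^*$ form an aperiodic monoid.

\begin{definition}[\citealp{bojanczyk}; we use the form in \citealp{strobl}]
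The \emph{aperiodic polyregular} transductions are the compositions of the
following \emph{primes}.
\begin{enumerate}
\item Transductions defined by aperiodic DFTs.
\item \emph{map-reverse}, which replaces each factor $v$ of
$v_0\sep v_1\sep\cdots\sep v_k$ by $v^\rev$. Here the $v$'s are free of bars.
\item \emph{map-duplicate}, which replaces each such factor $v$ by
$vv$.\footnote{One may prefer to leave the outer factors $v_0$ and $v_k$
unchanged. In the proof of Theorem~\ref{thm:poly}, the terminators with
$b(j)=0$ or $j=\ell$ then emit a single copy of their factor.}
\item \emph{marked-square}, which maps a string $w$ of length $\ell$ to
$\sep w_1\sep w_2\cdots\sep w_\ell\sep$, where $w_k$ is $w$ with its first $k$
symbols marked. For example,
$\mathrm{ab}\mapsto\sep\mathrm{Ab}\sep\mathrm{AB}\sep$.
\end{enumerate}
\end{definition}

\subsection{Transformers}

Under \emph{average-hard attention}, a position receives the mean of the values
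at the unmasked positions of highest score. We work in exactly the model of
\citet{strobl}, with a smaller position encoding. It is defined in
Appendix~\ref{app:model}.

\section{$\SRASP$ and average hard attention transformers}

\subsection{Definition}

An $\SRASP$ program defines a finite list of \emph{vectors}, all indexed by $[n]$.
The entries of a vector are Booleans, symbols, or integers in $[n]$. Every integer
result is clipped to the range $0,\dots,n-1$. The program starts from its input
$\vn{in}$ and from $\vn{pos}(i)=i$, and it returns a symbol vector $\vn{out}$.
Each new vector $P$ is obtained from earlier ones in one of three ways.
\begin{enumerate}
\item \emph{Position-wise operations.} $P(i)$ is an expression in entries at
position $i$. It may use constants (the integer constants are $0$ and $1$),
Boolean connectives, equality of symbols, $+$, $-$, integer comparisons, and
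conditionals.
\item \emph{Prefix sum.} $P(i)=\psum_j[j\le i]\;V(j)$ is the clipped sum
$V(0)+\dots+V(i)$.
\item \emph{Attention operations.} These are
\[
P(i)=\lmost_j[M(i,j),S(i,j)]\;V(j):D(i)
\quad\text{and}\quad
P(i)=\rmost_j[M(i,j),S(i,j)]\;V(j):D(i).
\]
Call $j$ a \emph{match} for $i$ if $M(i,j)$ and $S(i,j)$ hold. Then $P(i)$ is
$V(j)$ for the leftmost ($\lmost$) or rightmost ($\rmost$) match $j$, and is
$D(i)$ if there is no match. The mask $M$ is one of $\top$, $j<i$, $j\le i$,
$j>i$, $j\ge i$. The predicate $S$ is either an equality $x(i)=y(j)$ of integer
vectors, or a Boolean expression in which no integer comparison mentions both $i$
and $j$.
\end{enumerate}
We omit $D$ when a match always exists. The \emph{lookup} $v(x(i))$ is short for
$\rmost_j[\top,\,x(i)=\vn{pos}(j)]\;v(j)$. Elements of any fixed finite set can
serve as symbols, and any function of finitely many symbols can be written with
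conditionals.

\subsection{Padded inputs}

A program \emph{computes} $f$ if there is a nondecreasing function $q$ with the
following property. For every $w$ of length $\ell$ we have $|f(w)|\le q(\ell)$,
and for every $n>\max(\ell,q(\ell))$ the program maps $w\,\pad^{n-\ell}$ to
$f(w)\,\pad^{n-|f(w)|}$.

\subsection{Properties}

\begin{lemma}\label{lem:comp}
The transductions computable in $\SRASP$ are closed under composition.
\end{lemma}
\begin{proof}
Feed the output vector of the first program to the second. If their bounds are
$q_1$ and $q_2$, take $q(\ell)=\max(q_1(\ell),q_2(q_1(\ell)))$.
\end{proof}

The next lemma simulates aperiodic automata. Its induction scheme is that of
\citet{wilke}.

\begin{lemma}[runs]\label{lem:run}
Let $H$ be an aperiodic monoid of maps on a finite set $Q$ that contains all
constant maps. Let $A\subseteq H$ and $q_0\in Q$. From a vector $h$ with entries
in $A$, a program can compute the \emph{run} $s(i)=q_0\,h(0)\cdots h(i-1)$.
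\end{lemma}
\begin{proof}
Call a map \emph{simple} if it is constant or the identity. We use induction on
$|Q|$ and, for fixed $Q$, on the number of maps in $A$ that are not simple. If all
are simple, then
\[
s(i)=\rmost_j[j<i,\ h(j)\text{ is constant}]\;q_0h(j):q_0 .
\]

Otherwise, choose $c\in A$ that is not simple. Since $c^N=c^{N+1}$ and $c$ is not
the identity, $c$ is not a permutation. So its image $R$ is smaller than $Q$. For
each $r\in R$, replace every occurrence of $c$ in $h$ by the constant map with
value $r$. By induction, we can compute the run $s_r$ of the resulting vector from
$q_0$. This is the state we would be in if the most recent $c$ had led to $r$.

To find out where it did lead, define maps $h'(i)\colon R\to R$ position-wise by
\[
r\,h'(i)=\begin{cases}s_r(i)\,c&\text{if }h(i)=c,\\ r&\text{otherwise.}\end{cases}
\]
Each $h'(i)$ is the identity, or a constant (at the first $c$), or the restriction
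of $h(j+1)\cdots h(i)$ (where $j$ is the position of the previous $c$). So it
belongs to the set of restrictions to $R$ of those members of $H$ that map $R$
into itself. That set is an aperiodic monoid containing the constants. By
induction, we can compute the run $s'$ of $h'$ from an arbitrary state of $R$.

We claim that $s(i)=s_{s'(i)}(i)$, which is a position-wise operation. At $i=0$
both sides are $q_0$. Assume the claim at $i$. If $h(i)\ne c$, then
$s'(i+1)=s'(i)$, and both sides advance by $h(i)$. If $h(i)=c$, then
$s_r(i+1)=r$ for all $r$, so the right side at $i+1$ is
$s'(i+1)=s_{s'(i)}(i)\,c=s(i)\,c=s(i+1)$.
\end{proof}

The last lemma tells each output position which string it belongs to. It is the
usual allocation of space by prefix sums \citep{blelloch}.

\begin{lemma}[concatenation]\label{lem:concat}
Let $u=u_0\cdots u_{n-1}$ be a concatenation of strings with $|u|<n$. From the
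vector $\vn{len}(j)=|u_j|$, a program can compute vectors $\vn{src}$ and
$\vn{off}$ such that $i<|u|$ iff $\vn{off}(i)<\vn{len}(\vn{src}(i))$, and in that
case $u[i]=u_{\vn{src}(i)}[\vn{off}(i)]$.
\end{lemma}
\begin{proof}
Use the program
\begin{align*}
\vn{start}(i)&=\bigl(\psum_j[j\le i]\;\vn{len}(j)\bigr)-\vn{len}(i)\\
\vn{isstart}(i)&=\rmost_j[\top,\ \vn{pos}(i)=\vn{start}(j)]\;\top:\bot\\
\vn{begin}(i)&=\rmost_j[j\le i,\ \vn{isstart}(j)]\;\vn{pos}(j)\\
\vn{src}(i)&=\rmost_j[\top,\ \vn{begin}(i)=\vn{start}(j)]\;\vn{pos}(j)\\
\vn{off}(i)&=\vn{pos}(i)-\vn{begin}(i).
\end{align*}
As $|u|<n$, nothing is clipped, and $\vn{start}(j)=|u_0\cdots u_{j-1}|$ is
nondecreasing with $\vn{start}(0)=0$. Thus $\vn{src}(i)$ is the last $j$ with
$\vn{start}(j)\le i$, and $\vn{off}(i)=i-\vn{start}(j)$. If $i<|u|$, then position
$i$ lies in this $u_j$, at this offset. If $i\ge|u|$, then $j=n-1$ and
$\vn{off}(i)\ge|u_j|$.
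\end{proof}

\subsection{Examples and expressivity}

\begin{example}[\emph{marked-square}]\label{ex:square}
On input $\mathrm{ab}$, let positions $0,1,2$ emit $u_0=\sep\mathrm{Ab}$,
$u_1=\sep\mathrm{AB}$ and $u_2=\sep$, and let all others emit $\varepsilon$.
Table~\ref{tab:square} shows how these strings are put together.
\end{example}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|cccccccccc}
\toprule
$\vn{in}$    & a & b & \# & \# & \# & \# & \# & \# & \# & \#\\
$\vn{len}$   & 3 & 3 & 1 & 0 & 0 & 0 & 0 & 0 & 0 & 0\\
$\vn{start}$ & 0 & 3 & 6 & 7 & 7 & 7 & 7 & 7 & 7 & 7\\
$\vn{begin}$ & 0 & 0 & 0 & 3 & 3 & 3 & 6 & 7 & 7 & 7\\
$\vn{src}$   & 0 & 0 & 0 & 1 & 1 & 1 & 2 & 9 & 9 & 9\\
$\vn{off}$   & 0 & 1 & 2 & 0 & 1 & 2 & 0 & 0 & 1 & 2\\
$\vn{out}$   & $\sep$ & A & b & $\sep$ & A & B & $\sep$ & \# & \# & \#\\
\bottomrule
\end{tabular}
\caption{The program of Lemma~\ref{lem:concat} applied to Example~\ref{ex:square}.}
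\label{tab:square}
\end{table}

\begin{theorem}\label{thm:poly}
$\SRASP$ computes all aperiodic polyregular transductions.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:comp}, it suffices to compute a prime $f$. Take
$q(\ell)=K(\ell+1)^2$, where $K\ge1$ bounds the output length of a transition if
$f$ is given by a DFT, and $K=1$ otherwise. This bounds $|f(w)|$ and all the
integers needed below, so clipping plays no role. Every position learns
$\ell=|w|$ by finding the leftmost $\pad$.

For each prime we write $f(w)=u_0\cdots u_{n-1}$, with $u_j=\varepsilon$ unless
stated otherwise, and we express $|u_j|$ and $u_j[t]$ in terms of $j$ and $t$ by
position-wise operations and lookups. We then apply Lemma~\ref{lem:concat} and set
\[
\vn{out}(i)=u_{\vn{src}(i)}[\vn{off}(i)]
\ \text{ if }\ \vn{off}(i)<\vn{len}(\vn{src}(i))\ \text{ else }\ \pad .
\]

\emph{Aperiodic DFTs.} Add the constant maps to the monoid of state maps. The
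result is an aperiodic monoid, since a product with a constant factor is constant
and constants are idempotent. Let $h(j)$ be the state map of $\vn{in}(j)$, with
the identity for $\pad$, and compute its run $s$ by Lemma~\ref{lem:run}. Let $u_j$
be the output of $\delta(s(j),\vn{in}(j))$ for $j<\ell$, and let $u_\ell$ be the
output of $\delta(s(\ell),\dashv)$. These strings come from a fixed finite set, so
$|u_j|$ and $u_j[t]$ are given by finitely many cases.

\emph{map-reverse and map-duplicate.} Call $j$ a \emph{terminator} if
$\vn{in}(j)=\sep$ or $j=\ell$. The factor $v$ just before a terminator $j$ begins
at $b(j)$ and has length $m=j-b(j)$, where
\[
b(i)=\rmost_j[j<i,\ \vn{in}(j)=\sep]\;(\vn{pos}(j)+1):0 .
\]
The terminator emits $v^\rev$ or $vv$, followed by $e$ bars, where $e=1$ if
$j<\ell$ and $e=0$ if $j=\ell$. So we have, respectively,
\begin{align*}
|u_j|&=m+e, &
u_j[t]&=\begin{cases}\vn{in}(j-1-t)&t<m\\ \sep&t=m,\end{cases}\\
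|u_j|&=2m+e, &
u_j[t]&=\begin{cases}\vn{in}(b(j)+t)&t<m\\
\vn{in}(b(j)+(t-m))&m\le t<2m\\ \sep&t=2m.\end{cases}
\end{align*}

\emph{marked-square.} Let $|u_j|=\ell+1$ for $j<\ell$, and $|u_\ell|=1$. Let
$u_j[0]=\sep$. For $t\ge1$, let $u_j[t]$ be $\vn{in}(t-1)$, marked iff $t\le j+1$.
\end{proof}

\subsection{Average-hard attention transformers}

The second inclusion is proved in Appendix~\ref{app:sim}.

\begin{theorem}\label{thm:ahat}
For every $\SRASP$ program there is a masked average-hard attention transformer
encoder, with position encoding $i/n$ only, that gives the same output for every
vector length $n$ and every input. In particular, the two compute the same
transduction with the same amount of padding.
\end{theorem}

A transformer can ignore unwanted coordinates, so the theorem also holds for any
position encoding that includes $i/n$, such as that of \citet{strobl}. Together
with Theorem~\ref{thm:poly}, it gives:

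\begin{corollary}
Masked average-hard attention transformer encoders with position encoding $i/n$
compute all aperiodic polyregular transductions.
\end{corollary}

\section{Conclusions}

The inclusion of the aperiodic polyregular transductions in $\SRASP$ reduces to
running an automaton and concatenating strings. The simulation of $\SRASP$ by
transformers reduces to one unimodal score, and it needs only the encoding $i/n$.
Our score uses no position encoding at all, but our representation of integers
does. We leave open whether $i/n$ can be removed too.

\appendix
\section*{Appendices}

Appendix~\ref{app:model} defines the transformer model, Appendix~\ref{app:sim}
proves Theorem~\ref{thm:ahat}, and Appendix~\ref{app:compare} relates both of our
proofs to earlier ones.

\section{Average hard attention transformers}\label{app:model}

A transformer holds a vector $z_i\in\mathbb{R}^d$ at each position
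$i=-1,0,\dots,n-1$. Position $-1$ is the \emph{default position}. Initially $z_i$
contains the one-hot encoding of the $i$-th input symbol (all zeros for $i=-1$)
and the position encoding $i/n$, and its other coordinates are $0$. The output is
read in the same one-hot format. The dimension, the layers and their weights are
independent of $n$. There are two kinds of layers.
\begin{enumerate}
\item A \emph{position-wise layer} adds $F(z_i)$ to $z_i$, where $F$ is a
two-layer ReLU network.
\item An \emph{attention layer} has linear maps $W_Q,W_K,W_V$. It adds to $z_i$
the mean of $W_Vz_j$ over the visible positions $j$ that maximize the score
$\langle W_Qz_i,W_Kz_j\rangle$. Depending on the mask, the visible positions are
all $j$, those with $j\le i$, or those with $j<i$. If none is visible, nothing is
added.
\end{enumerate}

\section{Simulating $\SRASP$}\label{app:sim}

\subsection{Overview of the simulation}

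We build the transformer step by step, always writing into a fresh coordinate.
Call a real sequence \emph{available} if it can be written into a coordinate in
this way. Position-wise layers give constants, and affine combinations, maxima and
minima of available sequences. An attention layer can use any score
$\sum_k a_k(i)\,b_k(j)$ with the $a_k$ and $b_k$ available.

Subtracting the sum of the one-hot input coordinates from $1$ gives the sequence
$\dflt$, which is $1$ at position $-1$ and $0$ elsewhere. With a constant score,
attention is plain averaging, so the following are available at all $i\in[n]$:
\begin{align*}
\alpha(i)&=\frac1{i+1}, &&\text{the mean of }\dflt(j)\text{ over }-1\le j<i;\\
\beta(i)&=\frac1{i+2}, &&\text{the mean of }\dflt(j)\text{ over }-1\le j\le i;\\
\gamma(i)&=\frac1{n(i+1)}, &&\text{the mean of }\max(0,-j/n)\text{ over }-1\le j<i.
\end{align*}
The score $\dflt(j)$ with value $-j/n$ makes $1/n$ available at all positions. If
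a number $\theta\in[0,1]$ is available at all positions, then so is
$\theta/(n+1)$, the unmasked mean of $\min(\dflt(j),\theta)$. Five such steps from
$\theta=1$ give $\eta=(n+1)^{-5}$.

From now on, we keep attention away from position $-1$. The initial activations
are bounded independently of $n$ and the input, and hence so are the activations
and scores of every layer. We subtract $C\cdot\dflt(j)$ from each score, for a
sufficiently large constant $C$. Then position $-1$ is selected only when no other
position is visible.

\subsection{Representing $\SRASP$ vectors}

A Boolean vector is \emph{stored} if it is available as a sequence of $0$'s and
$1$'s, a symbol vector if its one-hot encoding is available, and an integer vector
$x$ if $x/n$ is available. These conditions concern only the positions in $[n]$.
The vectors $\vn{in}$ and $\vn{pos}$ are stored from the start. We will show that
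each operation turns stored vectors into a stored vector.

\subsection{Table lookup}

All our remaining non-constant scores come from the function
\[
g(x,y)=\frac{2x+5}{y+2}-\frac{2x+1}{y+1}=(2x+5)\,\beta(y)-(2x+1)\,\alpha(y).
\]

\begin{lemma}\label{lem:g}
For each integer $x\ge0$, the unique maximizer of $g(x,y)$ over $y\in[n]$ is
$y=\min(x,n-1)$.
\end{lemma}
\begin{proof}
We have
\[
g(x,y+1)-g(x,y)=\frac{(2x+1)(y+3)-(2x+5)(y+1)}{(y+1)(y+2)(y+3)}
=\frac{4(x-y)-2}{(y+1)(y+2)(y+3)},
\]
which is positive for integers $0\le y<x$ and negative for $y\ge x$.
\end{proof}

\begin{lemma}[lookup]\label{lem:lookup}
For $i\in[n]$, let $x(i)\ge0$ be an integer and let $c(i)>0$. If $c$, $cx$ and $v$
are available, then so is $v(\min(x(i),n-1))$.
\end{lemma}
\begin{proof}
Use no mask, the value $v(j)$, and the score
\[
c(i)\,g(x(i),j)=\bigl(2c(i)x(i)+5c(i)\bigr)\,\beta(j)
-\bigl(2c(i)x(i)+c(i)\bigr)\,\alpha(j).
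\]
By Lemma~\ref{lem:g}, it selects only $j=\min(x(i),n-1)$.
\end{proof}

In particular, with $c=1/n$, we obtain $v(x(i))$ for any stored integer vector
$x$.

\subsection{Simulating $\SRASP$ operations}

\subsubsection{Position-wise operations}

Negation is $1-b$, conjunction is $\min$, and disjunction is $\max$. Equality of
symbols is a Boolean function of their encodings. For a Boolean $b$ and
$s,t\in[0,1]$, the conditional ``$s$ if $b$ else $t$'' is $\max(s+b-1,\,t-b)$;
this covers all three types. Integer constants, sums and differences are formed
from $1/n$, $x/n$ and $y/n$, and then clipped to $[0,1-1/n]$ with $\max$ and
$\min$. The sequence $\max(0,2\alpha(j)-1)$ is $1$ at $j=0$ and $0$ at $j>0$, so
looking it up at the clipped difference $x(i)-y(i)$ decides $x(i)\le y(i)$. The
other comparisons are Boolean combinations of this one.

\subsubsection{Prefix sum}

Let $p(i)=V(0)+\dots+V(i)$, without clipping. The mean of $V(j)/n$ over
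$0\le j\le i$ is $\gamma(i)\,p(i)$. Lemma~\ref{lem:lookup} with $c=\gamma$, $x=p$
and $v(j)=j/n$ therefore gives $\min(p(i),n-1)/n$, as required.

\subsubsection{Leftmost and rightmost attention}

Call an integer vector $k$ a \emph{candidate} for an attention operation if $k(i)$
is the required leftmost or rightmost match whenever $i$ has a match. If $i$ has
none, $k(i)$ may be any element of $[n]$. Given a stored candidate, the result of
the operation is
\[
P(i)=V(k(i))\ \text{ if }\ M(i,k(i))\land S(i,k(i))\ \text{ else }\ D(i),
\]
which needs only lookups at $k(i)$ and position-wise operations. So it suffices to
store a candidate. We may assume $n\ge2$, since for $n=1$ the only integer vector
is a candidate.

\paragraph{Equality.} Let $S$ be $x(i)=y(j)$, and let $M$ be $\top$, $j<i$ or
$j\le i$. Look up $\alpha(y(j))$ and $\beta(y(j))$ at every position $j$. Then
attend with mask $M$, value $\max(0,j/n)$, and score
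\[
\frac{g(x(i),y(j))\pm\eta j}{n}
=\frac{2x(i)+5}{n}\,\beta(y(j))-\frac{2x(i)+1}{n}\,\alpha(y(j))\pm\eta\,\frac jn ,
\]
taking $+$ for rightmost and $-$ for leftmost. The values of $g$ here are
fractions with denominators below $(n+1)^2$, so two unequal ones differ by more
than $(n+1)^{-4}$. The terms $\eta j$ differ by less than that. Hence the score
ranks the visible positions in $[n]$ first by $g$ and then by $\pm j$, and exactly
one of them is selected. By Lemma~\ref{lem:g}, it is the required match if a match
exists. If only position $-1$ is visible, the result is $0$. In every case the
layer stores a candidate.

\paragraph{Past masks.} Let $S$ be $x(i)=y(j)$, and let $M$ be $j>i$ or $j\ge i$.
The vector $\rho(i)=n-1-i$ is stored, as $1-1/n-i/n$. By the previous case, we can
store a candidate $k'$ for the predicate $x(\rho(i))=y(\rho(j))$, with the mask
and the direction mirrored. Then $k(i)=\rho(k'(\rho(i)))$ is a candidate for the
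original operation.

\paragraph{Boolean predicates.} Here $S(i,j)$ depends on $i$ only through a tuple
$\tau(i)$ of Booleans and symbols, once its integer comparisons have been
evaluated position-wise. For each of the finitely many values $\sigma$ of this
tuple, let $y_\sigma(j)$ be $0$ if $S$ holds for $\sigma$ and $j$, and $1$
otherwise. By the previous cases, we can store a candidate $k_\sigma$ for the
equality $0=y_\sigma(j)$, with the given mask and direction. Then
$k(i)=k_{\tau(i)}(i)$, computed by conditionals, is a candidate for $S$.

\medskip
By induction on the program, $\vn{out}$ is stored. Finally, replace each of its
one-hot coordinates $b$ by $\max(0,\min(b,1-\dflt))$, which clears position $-1$,
and overwrite the output coordinates with the result. This proves
Theorem~\ref{thm:ahat}.\qed

\section{Comparison with other proofs}\label{app:compare}

The only earlier proofs of the two inclusions that we know of are those of
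\citet{strobl}. For the first inclusion, they cite the theorem of \citet{krohn},
show that a weaker language with packed outputs is closed under three kinds of
prime, unpack those outputs in $\SRASP$, and give a separate fifteen-line program
for \emph{marked-square}. That route also yields a result about the weaker
language, which ours does not. Lemma~\ref{lem:comp} is theirs, and
Lemma~\ref{lem:concat} extends their programs for homomorphisms and
\emph{marked-square} to arbitrary emitted strings. The induction in
Lemma~\ref{lem:run} is an adaptation of the one \citet{wilke} used for temporal
logic; see \citet{diekert} for a related proof of the Krohn--Rhodes theorem.

For the second inclusion, we keep from \citet{strobl} the representation $x/n$,
the use of lookup for comparisons and prefix sums, the mirroring of past masks,
and the production of small tie-breakers by repeated averaging. The case split on
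$\tau(i)$ follows \citet{starfree}, and computing reciprocals by masked averaging
follows \citet{cot}. Where \citet{strobl} calibrate a base score, a tie-breaker
and a default score for each of two kinds of predicate, we use one search and test
its result.

Lookup by maximizing a unimodal score goes back to \citet{barcelo}.
\Citet{strobl} use the parabola $2xy-y^2$, as do \citet{soft}. In their
Appendix~C, \citet{strobl} also use $2/(y+2)-(x+2)/(y+2)^2$, which needs the extra
encoding $1/(i+2)^2$, and they note that a nearby quantity is a difference of
reciprocals. Our score is a discrete analogue of that one:
\[
g(x,y)=\frac4{y+2}-\frac{2x+1}{(y+1)(y+2)} .
\]
Because $y$ only ranges over integers, this replacement for the square still puts
the maximum exactly at $y=x$.

Lookup can also be done with layer normalization \citep{cot}; \citet{cookbook}
collect the known constructions. With layer normalization and polynomial padding,
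\citet{padding} show that average-hard attention transformers recognize all of
uniform $\mathsf{TC}^0$. The model considered here has no normalization, so that
result does not imply Theorem~\ref{thm:ahat}.

\end{document}
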